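\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}

\begin{document}

\title[Quasiconformal harmonic mappings are bi-Lipschitz]{A short proof of the bi-Lipschitz theorem for quasiconformal harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, Secondary 31A05}

\begin{abstract}
Kalaj showed in \cite{K09} that a quasiconformal harmonic mapping of a
$C^{1,\alpha}$ Jordan domain onto a $C^{2,\alpha}$ Jordan domain is
bi-Lipschitz. We give a short proof of both halves of this theorem,
with the same dependence of the constant. The two bounds come from
comparing a positive and a negative power of one function with
$\log|z|$. Nothing from the theory of quasiconformal mappings is used
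beyond the definition.
\end{abstract}
\maketitle

\section{Introduction and notation}

A complex-valued function $f$ on a plane domain is \emph{harmonic} if
$\Delta f=4f_{z\bar z}=0$, that is, if $f_z$ is holomorphic. This
property survives a conformal change of the independent variable.
Lewy's theorem \cite{L} says that the Jacobian of a one-to-one harmonic
mapping has no zeros, so such a mapping is a $C^\infty$ diffeomorphism.

We write $\U$ for the unit disk, $S^1$ for its boundary and
$\partial_r$ for the radial derivative. The largest and the smallest
stretching of a sense-preserving diffeomorphism $f$ are
$$|\nabla f|=|f_z|+|f_{\bar z}|\quad\text{and}\quad
l(\nabla f)=|f_z|-|f_{\bar z}|>0.$$
We call $f$ \emph{$K$-quasiconformal} ($K$-q.c.) if
$|\nabla f|\le K\,l(\nabla f)$. In that case
\begin{equation}\label{qc}
l(\nabla f)\le |f_z|\le|\nabla f|\le K\,l(\nabla f).
\end{equation}
Composition with a conformal mapping, on either side, does not change
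$K$. A matrix and its transpose have the same singular values, so for a
real $C^1$ function $G$ the chain rule gives
\begin{equation}\label{chain}
l(\nabla f)\,|(\nabla G)(f)|\le|\nabla(G\circ f)|
\le|\nabla f|\,|(\nabla G)(f)|.
\end{equation}
Finally, $f$ is \emph{$c$-bi-Lipschitz}, where $c\ge1$, if
$$c^{-1}|z_1-z_2|\le|f(z_1)-f(z_2)|\le c\,|z_1-z_2|$$
for all $z_1,z_2$ in its domain. The right inequality is the Lipschitz
bound and the left one is the co-Lipschitz bound.

\section{Background and statement of the main result}

By Kellogg's theorem, conformal mappings between $C^{1,\alpha}$ Jordan
domains are bi-Lipschitz. The study of the wider class of q.c. harmonic
mappings goes back to Martio \cite{M}. Pavlovi\'c \cite{P} proved that
such self-mappings of $\U$ are bi-Lipschitz. Kalaj \cite{K08} obtained
the Lipschitz bound between $C^{1,\alpha}$ domains, and the co-Lipschitz
bound when the image is also convex. In \cite{K09} he removed convexity
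for $C^{2,\alpha}$ images. That proof takes from \cite{K08} the
Lipschitz bound and the boundary values of the gradient. It then uses
Mori's distortion theorem, a Hopf lemma, and a localization by
translated subdomains, reflection and a finite covering.

Several other proofs and extensions have appeared since. In \cite{K11}
the distance function is used to treat $C^{1,1}$ images. The Lipschitz
bound is again imported, the localization remains, and uniform constants
come from compactness of q.c. families. In \cite{Ks} the co-Lipschitz
bound is derived from the Lipschitz bound by a blow-up and the
Carleman--Hartman--Wintner lemma. Astala and Manojlovi\'c \cite{AM} gave
a short proof of the Lipschitz bound for $C^2$ images, based on
Gehring's higher integrability theorem and a Sobolev iteration. For
convex images they deduced the co-Lipschitz bound from the
Astala--Gehring version of Koebe's theorem. Bo\v zin and Mateljevi\'c
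\cite{BM} proved the co-Lipschitz bound for all $C^{1,\alpha}$ images,
using the Gehring--Osgood inequality and special subdomains. The
Lipschitz bound was extended to Dini-smooth domains in \cite{K15}, and
to $C^{1,\alpha}$ domains in space, by iterating H\"older exponents, in
\cite{GK}. Zhong and Wang \cite[Section~7]{ZW} quote a further theorem
of Kalaj: in every dimension, a q.c. harmonic diffeomorphism of the ball
onto a bounded $C^1$-Dini domain is bi-Lipschitz. We know this last
result only through their quotation and have not seen its proof.

Our purpose is to give a simpler proof of the main theorem of
\cite{K09}, which reads as follows.

\begin{theorem}[The main theorem]\label{main}
Let $\Omega_1$ and $\Omega$ be Jordan domains with
$\partial\Omega_1\in C^{1,\alpha}$ and $\partial\Omega\in C^{2,\alpha}$,
where $0<\alpha\le1$. Let $b\in\Omega_1$, $a\in\Omega$ and $K\ge1$.
There is a constant $c=c(K,\Omega,\Omega_1,a,b)$ such that every
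$K$-q.c. harmonic mapping $f$ of $\Omega_1$ onto $\Omega$ with $f(b)=a$
is $c$-bi-Lipschitz.
\end{theorem}

Besides Lewy's theorem, we quote only two classical facts about
conformal mappings, Propositions~\ref{kellogg} and \ref{kernel}. The
proof in \cite{K09} needs all three as well.

Several of our ingredients come from earlier work. From \cite{K09} we
take the passage to a self-mapping $w$ of the disk, the application of
Hopf's boundary argument \cite{H} to a subharmonic function of $|w|$,
and the maximum principle for $1/f_z$. Subharmonic powers of $|w|$, for
$w$ itself harmonic, were studied in \cite{KP} and, for all real
exponents, in \cite{KM}. Reduction to mappings smooth up to the
boundary, through Riemann mappings onto preimages of subdomains, is also
a known device; see \cite{P,K08,K09}.

The simplification rests on three observations.
\begin{enumerate}
\item[(a)] The comparison that gives the co-Lipschitz bound from $|w|^m$
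gives the Lipschitz bound from $|w|^{-m}$. No separate Lipschitz theorem
is needed.
\item[(b)] Each comparison requires an estimate of $|w|$ on an inner
circle. Poisson's formula supplies the first, and the resulting
co-Lipschitz bound supplies the second. No distortion or compactness
theorem for q.c. mappings is needed.
\item[(c)] The constants are uniform over the level curves of the
Riemann mapping of $\Omega$. Hence one global exhaustion replaces the
localization, and boundary values of $f$ never enter.
\end{enumerate}

\section{The proof of the main theorem}

The heart of the proof is the a priori estimate in Lemma~\ref{apriori}.
Let $A\ge1$. We call a conformal mapping $\Phi$ of $\U$
\emph{$A$-regular} if it is $A$-bi-Lipschitz and
\begin{equation}\label{reg}
|\Phi''|\le A|\Phi'|\quad\text{in }\U.
\end{equation}
In particular $A^{-1}\le|\Phi'|\le A$.

\begin{lemma}\label{powers}
Let $\Phi$ be $A$-regular. Let $w$ be a $K$-q.c. diffeomorphism of $\U$
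onto itself such that $w(0)=0$ and $F=\Phi\circ w$ is harmonic. Put
$m=K^2(1+A)$. Then $|w|^m$ and $|w|^{-m}$ are both subharmonic in
$\U\setminus\{0\}$.
\end{lemma}

\begin{proof}
Near any point of $\U\setminus\{0\}$ we have
$u:=\log|w|=\operatorname{Re}L(F)$, where $L$ is a branch of
$\log\Phi^{-1}$. Differentiating $L(\Phi(\zeta))=\log\zeta$ twice gives
$$L''(F)=-\Big(1+\frac{w\,\Phi''(w)}{\Phi'(w)}\Big)L'(F)^2.$$
Since $F$ is harmonic,
$\Delta u=4\operatorname{Re}\big(L''(F)F_zF_{\bar z}\big)$. Moreover
$4|F_zF_{\bar z}|\le|\nabla F|^2\le K^2\,l(\nabla F)^2$, and
$|L'(F)|\,l(\nabla F)\le|\nabla u|$ by \eqref{chain}. Therefore
\begin{equation}\label{lap}
|\Delta u|\le K^2\Big(1+\Big|\frac{\Phi''(w)}{\Phi'(w)}\Big|\Big)
|\nabla u|^2\le m|\nabla u|^2,
\end{equation}
and so $\Delta e^{\pm mu}=me^{\pm mu}(m|\nabla u|^2\pm\Delta u)\ge0$.
\end{proof}

\begin{lemma}\label{apriori}
In the situation of Lemma~\ref{powers}, suppose also that
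$w,F\in C^1(\overline\U)$. Then $w$ is $C$-bi-Lipschitz with $C=C(K,A)$.
\end{lemma}

\begin{proof}
Put $\rho=|w|$. On $S^1$ we have $\rho=1$, while $\rho<1$ in $\U$. Hence
$\partial_r\rho=|\nabla\rho|$ on $S^1$, and \eqref{chain} gives
$l(\nabla w)\le\partial_r\rho\le|\nabla w|$ there. Now use \eqref{qc}
and $F_z=\Phi'(w)w_z$. They show that $l(\nabla w)$ and $|\nabla w|$ in
$\overline\U$, and thus also $\partial_r\rho$ on $S^1$, lie between
$|F_z|/(KA)$ and $KA|F_z|$. The function $F_z$ is holomorphic and has no
zeros in $\U$, so $|F_z|$ attains its maximum and its minimum on $S^1$.
With $B=(KA)^2$ we obtain
\begin{equation}\label{inside}
B^{-1}\min_{S^1}\partial_r\rho\le l(\nabla w)\le|\nabla w|
\le B\max_{S^1}\partial_r\rho\quad\text{in }\U.
\end{equation}

It remains to estimate $\partial_r\rho$. Put $\delta=1/(5A^2)$ and
$\lambda=\log(1/\delta)$. Let $v$ be $C^1$ on the annulus
$\delta\le|z|\le1$, subharmonic in its interior and zero on $S^1$. If
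$v\le M$ on $|z|=\delta$, where $M$ may have either sign, then the
maximum principle gives $v\le-(M/\lambda)\log|z|$ in the annulus. Both
sides vanish on $S^1$, so
\begin{equation}\label{hopf}
\partial_rv\ge-M/\lambda\quad\text{on }S^1.
\end{equation}
By Lemma~\ref{powers} this applies to $v=\rho^{\pm m}-1$, for which
$\partial_rv=\pm m\,\partial_r\rho$ on $S^1$.

\smallskip
\emph{The co-Lipschitz bound.} Since $\Phi$ is $A$-bi-Lipschitz,
$\rho/A\le|F-F(0)|\le A$. The Poisson kernel $(1-|z|^2)/|e^{ix}-z|^2$
differs from $1$ by at most $2|z|/(1-|z|)$, and $F-F(0)$ has mean zero
on $S^1$. Consequently
$$\rho(z)\le A|F(z)-F(0)|\le\frac{2A^2\delta}{1-\delta}\le\frac12
\quad\text{for }|z|=\delta.$$
Take $v=\rho^m-1$ and $M=-1/2$ in \eqref{hopf}. This gives
$\partial_r\rho\ge1/(2m\lambda)$ on $S^1$, and by \eqref{inside}
$$l(\nabla w)\ge c_1:=\frac1{2Bm\lambda}\quad\text{in }\U.$$
Thus $|\nabla(w^{-1})|\le1/c_1$ in the convex domain $\U$, and $w^{-1}$
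is Lipschitz with constant $1/c_1$.

\smallskip
\emph{The Lipschitz bound.} As $w(0)=0$, the bound just proved gives
$\rho\ge c_1\delta$ on $|z|=\delta$. Take $v=\rho^{-m}-1$ and
$M=(c_1\delta)^{-m}$ in \eqref{hopf}. This gives
$\partial_r\rho\le M/(m\lambda)$ on $S^1$, and by \eqref{inside}
$$|\nabla w|\le c_2:=\frac{B}{m\lambda\,(c_1\delta)^{m}}
\quad\text{in }\U.$$
The lemma follows with $C=\max\{1/c_1,c_2\}$.
\end{proof}

To pass to the theorem we use the following classical results.

\begin{proposition}[Kellogg, Warschawski; {\cite[Theorems 2.6, 3.5 and 3.6]{Po}}]
\label{kellogg}
Let $\Phi$ map $\U$ conformally onto a Jordan domain with $C^{n,\alpha}$
boundary, where $n\ge1$ and $0<\alpha<1$. Then $\Phi$ extends to a
one-to-one mapping of class $C^{n,\alpha}(\overline\U)$, and
$\Phi'\ne0$ on $\overline\U$.
\end{proposition}

Such a $\Phi$ is bi-Lipschitz, because its difference quotient extends
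to a continuous function without zeros on
$\overline\U\times\overline\U$. If $n=2$, then $\Phi$ is $A$-regular for
some $A$.

\begin{proposition}[Carath\'eodory; a special case of {\cite[Theorem 1.8]{Po}}]
\label{kernel}
Let simply connected domains $D_t\ni b$ increase, as $t\uparrow1$, to a
bounded simply connected domain $D$. Let $\eta_t$ and $\eta$ be the
conformal mappings of $\U$ onto $D_t$ and $D$ that have value $b$ and
positive derivative at $0$. Then $\eta_t\to\eta$ locally uniformly in
$\U$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We may assume that $\alpha<1$. Let $\Phi:\U\to\Omega$ and
$\eta:\U\to\Omega_1$ be the Riemann mappings with $\Phi(0)=a$,
$\eta(0)=b$ and positive derivatives at $0$. By
Proposition~\ref{kellogg}, $\Phi$ is $A$-regular with $A=A(\Omega,a)$,
and $\eta$ is $A_1$-bi-Lipschitz with $A_1=A_1(\Omega_1,b)$.

For $1/2\le t<1$ the mapping $\Phi_t(\zeta)=\Phi(t\zeta)$ is
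$2A$-regular. The Jordan domains $D_t=f^{-1}(\Phi_t(\U))$ are relatively
compact in $\Omega_1$ and increase to $\Omega_1$. Their boundaries are
$C^\infty$ curves, since $f^{-1}\circ\Phi$ is a $C^\infty$
diffeomorphism. Let $\eta_t:\U\to D_t$ be as in
Proposition~\ref{kernel}. By Proposition~\ref{kellogg},
$\eta_t\in C^1(\overline\U)$. Hence
$$w_t=t^{-1}\,\Phi^{-1}\circ f\circ\eta_t\quad\text{and}\quad
F_t=\Phi_t\circ w_t=f\circ\eta_t$$
belong to $C^1(\overline\U)$. Here $F_t$ is harmonic, and $w_t$ is a
$K$-q.c. diffeomorphism of $\U$ onto itself that fixes $0$. By
Lemma~\ref{apriori}, every $w_t$ is $C(K,2A)$-bi-Lipschitz.

By Proposition~\ref{kernel}, $w_t\to w:=\Phi^{-1}\circ f\circ\eta$
pointwise as $t\uparrow1$, so $w$ is $C(K,2A)$-bi-Lipschitz too.
Therefore $f=\Phi\circ w\circ\eta^{-1}$ is $c$-bi-Lipschitz with
$c=AA_1\,C(K,2A)$.
\end{proof}

\subsection{Remarks}
It was asked in \cite{K09} whether $\partial\Omega\in C^{1,\alpha}$ is
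enough in Theorem~\ref{main}, and \cite{BM} showed that $f$ is still
bi-Lipschitz in that case. Our argument also proves this, with the same
dependence of the constant, once the two powers are replaced by two
integrals.

Indeed, let $\partial\Omega\in C^{1,\alpha}$ with $\alpha<1$. By
Proposition~\ref{kellogg}, $\Phi'$ is $\alpha$-H\"older continuous and
bounded away from zero. Cauchy's estimate for $\Phi'-\Phi'(\zeta)$
gives, in place of \eqref{reg},
$$|\Phi''(\zeta)|\le A(1-|\zeta|)^{\alpha-1}|\Phi'(\zeta)|,$$
and the mappings $\Phi_t$ inherit this inequality. The first inequality
in \eqref{lap} now yields $|\Delta u|\le q(u)|\nabla u|^2$, where
$$q(s)=K^2\big(1+A(1-e^s)^{\alpha-1}\big),\qquad s<0.$$
Since $q$ is integrable near $0$, the functions
$$\chi_\pm(s)=\pm\int_0^s\exp\Big(\pm\int_0^xq(y)\,dy\Big)dx$$
are $C^1$ on $(-\infty,0]$, with $\chi_\pm(0)=0$ and
$\chi_\pm'(0)=\pm1$. The function $\chi_+$ increases, $\chi_-$
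decreases, and $\chi_\pm''=q|\chi_\pm'|$ for $s<0$. Hence
$v_\pm=\chi_\pm(u)$ satisfies
$$\Delta v_\pm=|\chi_\pm'(u)|\big(q(u)|\nabla u|^2\pm\Delta u\big)\ge0.$$
Under the smoothness assumption of Lemma~\ref{apriori} we also have
$v_\pm=0$ and $\partial_rv_\pm=\pm\partial_r\rho$ on $S^1$.

In the proof of that lemma, apply \eqref{hopf} first to $v_+$ with
$M=\chi_+(-\log2)<0$, and then to $v_-$ with
$M=\chi_-(\log(c_1\delta))$. The lemma follows with
$$c_1=-\frac{\chi_+(-\log2)}{B\lambda},\qquad
c_2=\frac{B\,\chi_-(\log(c_1\delta))}{\lambda}.$$
Condition \eqref{reg} was used only in Lemma~\ref{powers}, so the rest
of the proof is unchanged.

\end{document}
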